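# Sharp Bounds on Subgroup Treatment Effects from One Binary Covariate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether a program helps those who would be poor without it depends on how it reshuffles ranks, which an experiment does not record. We show that one binary covariate can measure the reshuffling if it is unrelated to the treated outcome given the control outcome, exactly or up to a chosen tolerance. For any subgroup defined by the control outcome, we find the identified set for its distribution of treated outcomes, explicit sharp bounds on its average effect, and a sharp variational formula for its proportion of winners. The bounds nest those of Kaji and Cao. With zero tolerance and a strictly monotone covariate, they collapse to a point when ranks happen to be preserved. Behind them is a Fréchet–Hoeffding theorem for martingale couplings.

## 1 Introduction

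An antipoverty program can raise every quantile of income and still harm many of the poor. It can also lower every quantile and help the poor on average. The outcome distributions do not tell us which has happened, because people may trade places.

Let $Y_0$ and $Y_1$ be the control and treated outcomes, and let $G$ be a subgroup defined by $Y_0$. Kaji and Cao (2023) studied the *subgroup treatment effect (STE)* and the *subgroup proportion of winners (SPW)*,
$$
\mathbb E[Y_1-Y_0\mid G]\qquad\text{and}\qquad P(Y_1>Y_0\mid G),
$$
and bounded both sharply from the marginal distributions. For the poor, their lower bound on the STE corresponds to rank invariance and their upper bound to complete rank reversal. The interval is therefore wide, and it can rarely show that the poor lose. They expected the lower bound to be nearly exact when ranks move little. They also cautioned that restricting the joint distribution may forfeit explicit formulas.

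This paper lets the data say how much ranks move, and keeps the formulas. Let $Z$ be a binary baseline variable, such as the trial site. If the treatment acts on a given control outcome in the same way at both values of $Z$, reshuffling can only weaken the association between $Z$ and the outcome. The weakening is observable, and we determine exactly what it implies for the STE and SPW. A tolerance $\gamma\in[0,1]$ relaxes the restriction continuously until nothing is assumed.

The main result concerns the distribution of $Y_1$ in the subgroup. Although the restriction adds a continuum of constraints, the identified set is the core of an explicit submodular capacity. Hence there are a worst and a best distribution, each extremal at every quantile at once, and their means give the STE bounds. This holds for every subgroup, every tolerance, and arbitrary outcome distributions. We also construct a confidence interval that does not assume rank invariance, yet has length of order $n^{-1/2}\log n$ when it holds. This order cannot be improved.

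The bounds build on Makarov (1981), Heckman, Smith, and Clements (1997), and Fan and Park (2010). Frandsen and Lefgren (2021) tightened such bounds by assuming positive dependence. Ji, Lei, and Spector (2023) used covariates without restricting their role, which corresponds to $\gamma=1$.

The restriction at $\gamma=0$ is not new. Gechter (2024) used a version of it to extrapolate across sites. Wu and Mao (2025) showed that it identifies the joint distribution of categorical outcomes under a rank condition, which needs at least as many trials as outcome values. Shahn and Madigan (2025) replaced trials with covariate levels, and argued that sensitivity analysis is essential because the restriction will seldom be exact. We need only two levels, no rank condition, and no exact restriction.

Our proofs go through martingale optimal transport (Beiglböck, Henry-Labordère, and Penkner, 2013). The link at $\gamma=0$ is Blackwell's (1953) comparison of experiments, and D'Haultfoeuille, Gaillac, and Maurel (2021) used a similar link to test rational expectations. Solutions are known for particular payoffs (Hobson and Neuberger, 2012; Hobson and Klimmek, 2015; Beiglböck and Juillet, 2016), and our two-parameter bounds resemble the two-strike hedges of Hobson and Norgilas (2019). We solve the problem for every payoff that is a function of the initial state times an indicator of the terminal state. We know of no earlier solution for this class.

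Section 2 gives examples, Section 3 states the bounds, and Section 4 applies them when ranks move little. Section 5 concludes. Proofs are in Appendix A.

## 2 Motivating Examples

**Example 1** (Microfinance in two regions). One region is poorer than the other, but households that would be equally poor respond alike to credit. Let $Z$ be the region and $Y$ be wealth. If wealth separates the regions almost as well under treatment as under control, the program cannot have moved many households far. Theorem 1 turns this into bounds on the effect for the poor. □

**Example 2** (Harm to the sick). Let $Y$ measure health and $Z$ indicate a baseline risk factor. To show that a drug harms the sick on average, we need an informative *upper* bound on their STE. To show that it helps most of them, we need a lower bound on their SPW. Theorems 1 and 3 give the best such bounds. □

## 3 Main Results

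### 3.1 Setting

We take the distributions of $(Y_0,Z)$ and $(Y_1,Z)$ as identified, as they are in a randomized trial. Write $F_d$ and $Q_d$ for the cdf and quantile function of $Y_d$, and let $p(Y_0)=P(Z=1\mid Y_0)$. Fix $\gamma\in[0,1]$.

**Assumption 1.** For $z=0,1$, almost surely,
$$
P(Z=z\mid Y_0,Y_1)\ge(1-\gamma)\,P(Z=z\mid Y_0).
$$

By Bayes' rule, the law of $Y_1$ given $(Y_0,Z)$ is then the pooled law of $Y_1$ given $Y_0$, contaminated in proportion at most $\gamma$. At $\gamma=1$ this is no restriction. At $\gamma=0$ it says that $Z$ and $Y_1$ are independent given $Y_0$.

The case $\gamma=0$ covers every model $Y_1=h(Y_0,\xi)$ with $\xi$ independent of $(Y_0,Z)$. In particular, it covers rank invariance with continuous outcomes, and gains that are independent of $(Y_0,Z)$. It is nonetheless substantive. It fails if $Z$ reflects a trait that matters for $Y_1$ beyond $Y_0$, so results should be reported for a range of $\gamma$.

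A joint distribution is *admissible* if it satisfies Assumption 1 and reproduces the two identified distributions.

### 3.2 Definition of the Scores

Define the control score, the treated score, and the *attenuation function* by
$$
L=(1-\gamma)p(Y_0)+\gamma Z,\qquad M=P(Z=1\mid Y_1),\qquad D(t)=\mathbb E(L-t)_+-\mathbb E(M-t)_+ .
$$
The distributions of $(Y_0,L)$ and $(Y_1,M)$ are identified, and $\mathbb EL=\mathbb EM$.

**Proposition 1** (Martingale representation). *The admissible distributions of $(Y_0,Y_1)$ are exactly those generated by couplings of the law of $(Y_0,L)$ with the law of $Y_1$ such that*
$$
\mathbb E[L\mid Y_1]=M. \tag{1}
$$
*They exist if and only if $D(t)\ge0$ for all $t$.*

We assume $D\ge0$ from now on. Under (1), $\mathbb E(L-M)^2=\operatorname{Var}L-\operatorname{Var}M$ is identified. If it is zero, $\gamma=0$, and $p$ is one-to-one, then $Y_0=p^{-1}(M)$, so the whole joint distribution is identified.

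### 3.3 Subgroup Treatment Effects

#### *Statement*

Let $G$ be any event determined by $Y_0$, with $P(G)>0$. Choose nonempty closed sets $\mathcal S,\mathcal T\subset\mathbb R$ such that, almost surely, $L\in\mathcal S$ on $G$ and $L\in\mathcal T$ off $G$. The choice $\mathcal S=\mathcal T=\mathbb R$ is always allowed. Smaller sets give the same bounds with shorter formulas.

A *zigzag* is a continuous function $\chi:\mathbb R\to[0,1]$ that equals $0$ or $1$ outside finitely many intervals with disjoint interiors, called ramps. On the $j$th ramp it is linear, with the value $0$ at one endpoint $s_j\in\mathcal S$ and the value $1$ at the other endpoint $t_j\in\mathcal T$. A ramp may rise or fall, and the constants $0$ and $1$ count as zigzags. For a Borel set $A$, define
$$
r(A)=\inf_{\chi}\Bigl\{\mathbb E[\chi(L)\mathbf 1_G]+\mathbb E[(1-\chi(M))\mathbf 1\{Y_1\in A\}]+\sum_j\frac{D(t_j)}{|t_j-s_j|}\Bigr\}, \tag{2}
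$$
where the infimum is over zigzags. Each term is identified. Put
$$
\overline F(y)=\frac{r((-\infty,y])}{P(G)},\qquad \underline F(y)=1-\frac{r((y,\infty))}{P(G)}.
$$

**Theorem 1** (Bounds on subgroup treatment effects). *Suppose $Y_0$ and $Y_1$ are integrable. Then $\overline F$ and $\underline F$ are cdfs, and*
$$
\int y\,d\overline F(y)-\mathbb E[Y_0\mid G]\;\le\;\mathbb E[Y_1-Y_0\mid G]\;\le\;\int y\,d\underline F(y)-\mathbb E[Y_0\mid G].
$$
*Every value in this interval is attained by an admissible distribution.*

To interpret (2), suppose we want to bound the number of people who are both in $G$ and in $\{Y_1\in A\}$. If nobody's score changed, we could count, at each score, whichever group is smaller. The function $\chi$ records this choice. People can escape the count by moving across a ramp, but (1) limits such movement, and the last term in (2) charges for it.

Four cases show how the formula specializes.

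* *Irrelevant covariate.* If $\gamma=0$ and $p$ is constant, take $\mathcal S=\mathcal T=\{p\}$. There are no ramps, so $r(A)=\min\{P(G),P(Y_1\in A)\}$. This gives the STE bounds of Kaji and Cao (2023).
* *No restriction.* If $\gamma=1$, take $\mathcal S=\mathcal T=\{0,1\}$. Then $r(A)=\sum_z\min\{P(G,Z=z),P(Y_1\in A,Z=z)\}$, which applies their bounds within each value of $Z$.
* *The poor.* Let $\gamma=0$, let $p$ be nondecreasing, and let $G=\{Y_0\le y^*\}$. Take $\mathcal S=(-\infty,p(y^*)]$ and $\mathcal T=[p(y^*),\infty)$. Only one ramp is possible, so $r(A)$ is the smallest of $P(G)$, $P(Y_1\in A)$, and
$$
\inf_{\substack{s\le p(y^*)\le t\\ s<t}}\frac{D(t)+\mathbb E[(L-s)_+\mathbf 1_G]+\mathbb E[\{(t-M)_+-(s-M)_+\}\mathbf 1\{Y_1\in A\}]}{t-s}.
$$
* *A middle group.* Under the same conditions with $G=\{y_*<Y_0\le y^*\}$, two ramps suffice.

#### *Uniform Distribution Example*

Let $Y_0=U$ and $Y_1=V+\tau$, where $U$ and $V$ are uniform on $[0,1]$. Let $\gamma=0$ and
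$$
P(Z=1\mid U)=\tfrac12+\beta(U-\tfrac12),\qquad P(Z=1\mid V)=\tfrac12+\beta(1-\delta)(V-\tfrac12),
$$
with $0<\beta\le1$ and $0<\delta<1/2$. Thus treatment weakens the association with $Z$ by the fraction $\delta$.

For $G=\{U\le1/2\}$, the marginals alone place the STE in $[\tau,\tau+1/2]$. Theorem 1 lowers the upper bound to $\tau+\bar\theta(\delta)$, where
$$
\bar\theta(\delta)=\frac{\delta\,\operatorname{artanh}\sqrt{1-2\delta}}{2\sqrt{1-2\delta}}\sim\frac\delta4\log\frac2\delta\qquad(\delta\to0). \tag{3}
$$
For instance, $\bar\theta(0.1)\approx0.081$. With $\tau=-0.1$, we can conclude that the poor lose on average, whereas the marginals allow a gain of $0.4$.

The bound does not depend on $\beta$. A weak covariate therefore has the same identifying power as a strong one, although it is more exposed to sampling error and to violations of the restriction.

#### *Distribution Bounds*

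Theorem 1 follows from a description of the entire identified set.

**Theorem 2** (Identified set for the subgroup distribution).

1. *For every Borel set $A$, the maximum of $P(G,Y_1\in A)$ over admissible distributions is $r(A)$. Moreover, $r(A\cup B)+r(A\cap B)\le r(A)+r(B)$.*
2. *A probability measure $\nu$ is the law of $Y_1$ given $G$ under some admissible distribution if and only if $P(G)\nu(A)\le r(A)$ for every Borel set $A$.*
3. *Each of $\overline F$ and $\underline F$ is the cdf of $Y_1$ given $G$ under some admissible distribution.*

We thus obtain sharp bounds on subgroup quantiles, on exit rates from poverty, and on any criterion that respects first-order stochastic dominance. This extends the trimming principle of Horowitz and Manski (1995) to problems with the constraint (1).

### 3.4 Subgroup Proportions of Winners

#### *Statement*

Winning compares $Y_1$ with a threshold that differs across people, so $\chi$ must now depend on the outcome too. Consider Borel functions $\chi:\mathbb R^2\to[0,1]$ and convex functions $\psi:\mathbb R\to\mathbb R$ such that $\psi+\chi(y,\cdot)$ is convex for every $y$. Define
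$$
\Psi(\chi,\psi)=\mathbb E[\chi(Y_0,L)\mathbf 1_G]+\mathbb E[1-\chi(Y_1,M)]+\mathbb E\psi(L)-\mathbb E\psi(M).
$$
Let $\Psi^{\uparrow}$ be its infimum over such pairs with $\chi$ nondecreasing in $y$. Let $\Psi^{\downarrow}$ be its infimum with $\chi$ nonincreasing in $y$.

**Theorem 3** (Bounds on subgroup proportions of winners and losers). *We have*
$$
P(Y_1>Y_0\mid G)\ge1-\frac{\Psi^{\uparrow}}{P(G)},\qquad P(Y_1<Y_0\mid G)\ge1-\frac{\Psi^{\downarrow}}{P(G)}.
$$
*Each bound is attained by an admissible distribution.*

The choices $\psi=0$ and $\chi=\mathbf 1\{y>y^*\}$ give Makarov-type bounds of the form in Kaji and Cao (2023). Unlike (2), the sharp formula here remains an optimization over functions.

Shifting $Y_1$ gives the bounds at other effect sizes. The sharp upper bound on winners is the limit, as $c\downarrow0$, of one minus the lower bound on $P(Y_1-c<Y_0\mid G)$. The upper bound on losers is obtained symmetrically.

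#### *Uniform Distribution Example*

In the earlier example, (1) identifies $\mathbb E(U-V)^2=\delta/6$. For $\tau>0$, Cantelli's inequality shows that the sharp lower bound on $P(Y_1>Y_0)$ is at least $6\tau^2/(6\tau^2+\delta)$. With $\tau=0.2$ and $\delta=0.1$, more than 70% of the population gains. The marginals alone guarantee 20%.

## 4 Application: The STE When Ranks Move Little

In this section $\gamma=0$, both marginals are continuous, and $p$ is nondecreasing. Write $U=F_0(Y_0)$, $V=F_1(Y_1)$, and $\ell=p\circ Q_0$. For fixed $b\in(0,1)$, let
$$
\theta=\mathbb E[Y_1-Y_0\mid U\le b].
$$
The curves $R_0(v)=P(Z=1,U\le v)$ and $R_1(v)=P(Z=1,V\le v)$ are identified. They coincide under rank invariance.

### 4.1 How Far Is the STE from the Average Quantile Effect?

We use the following condition: for some $c_0,c_1>0$,
$$
\ell(u')-\ell(u)\ge c_0(u'-u)\ \text{ for } u'>u,\qquad Q_1\text{ is $c_1$-Lipschitz}. \tag{4}
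$$

**Theorem 4** (Distance from rank invariance). *Suppose the outcomes are integrable, (4) holds, and $\eta=\max_v\{R_1(v)-R_0(v)\}/c_0\le1$. Then every admissible distribution satisfies*
$$
0\le\theta-\frac1b\int_0^b[Q_1(u)-Q_0(u)]\,du\le\frac{2c_1}{b}\,\eta\log\frac e\eta,
$$
*where the right side is zero if $\eta=0$.*

This makes precise Kaji and Cao's expectation that their lower bound is nearly exact when ranks move little, and the error is observable. In the uniform example $\eta=\delta/8$, so (3) shows that the logarithm is needed.

### 4.2 What Does It Cost Not to Assume Rank Invariance?

Let $\mathcal P$ be the class of distributions that satisfy the conditions in the first sentence of this section and have outcomes in $[0,1]$. Condition (4) is not imposed on $\mathcal P$. Let $\Theta(P)$ be the interval that Theorem 1 gives for $\theta$.

We observe independent random samples of size $n$ from $(Y_0,Z)$ and from $(Y_1,Z)$. Let $F_{dz}(y)=P(Y_d\le y,Z=z)$, with empirical version $\hat F_{dz}$. Fix $\alpha\in(0,1/2)$. Define $C_n$ as the smallest closed interval containing $\theta(\tilde P)$ for every $\tilde P\in\mathcal P$ such that
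$$
\max_{d,z}\|\tilde F_{dz}-\hat F_{dz}\|_\infty<\kappa_n:=\sqrt{\log(4/\alpha)/(2n)}.
$$

**Theorem 5** (Adaptive confidence interval). *Let $P\in\mathcal P$.*

1. *For every $n$, $C_n$ contains $\Theta(P)$ with probability at least $1-\alpha$.*
2. *Every neighborhood of $\Theta(P)$ contains $C_n$ with probability tending to one.*
3. *If $V=U$ and (4) holds under $P$, the expected length of $C_n$ is $O(n^{-1/2}\log n)$.*
4. *For $b=1/2$, there is a $P$ as in part 3 under which every confidence interval for $\theta$ with coverage $1-\alpha$ over $\mathcal P$ has expected length at least a positive constant times $n^{-1/2}\log n$, for all large $n$.*

Assuming rank invariance would give length of order $n^{-1/2}$. Within $\mathcal P$, dropping that assumption costs exactly one logarithm.

## 5 Conclusion

Under Assumption 1, one binary covariate limits how far a treatment can move people. The resulting identified set for the subgroup distribution has a worst and a best element. These give explicit STE bounds, ranging from the no-assumption bounds to point identification.

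If $Z$ takes more than two values, every binary coarsening inherits Assumption 1, so our bounds remain valid. They need not be sharp, and the proof of Theorem 2 relies on the score being one-dimensional. Explicit sharp STE bounds for that case remain open, as does a formula for the SPW as simple as (2).

## Appendix A Proofs

Theorems 1 and 2 are corollaries of a general result on martingale couplings.

Let $X$ and $Y$ be random vectors with given marginal laws. Let $L=L(X)$ and $M=M(Y)$ be integrable real variables, and let $G$ be an event determined by $X$. Denote by $\mathcal M$ the set of couplings with $\mathbb E[L\mid Y]=M$, and assume it is nonempty. Then $\mathbb EL=\mathbb EM$ and $D\ge0$. Define $r$ by (2), with $Y$ in place of $Y_1$. We write $\mathbb E[\,\cdot\,;G]$ and $\mathbb E[\,\cdot\,;A]$ for integrals over $G$ and over $\{Y\in A\}$.

**Theorem 6** (Fréchet–Hoeffding bounds for martingale couplings). *For every $g\ge0$ with $g(Y)$ integrable,*
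$$
\max_{\pi\in\mathcal M}\mathbb E_\pi[g(Y)\mathbf 1_G]=\int_0^\infty r(\{g>c\})\,dc. \tag{5}
$$

The set of all couplings is weakly compact. On it, $\pi\mapsto\mathbb E_\pi[f_1(X)f_2(Y)]$ is continuous whenever one factor is integrable and the other is bounded and measurable. To see this, approximate first the integrable factor and then the bounded one in $L^1$ by bounded continuous functions. The errors are uniform in $\pi$ because the marginals are fixed. In particular, $\mathcal M$ is compact and convex, and the maximum in (5) exists.

We need a finite form of martingale transport duality, which we prove for completeness.

**Lemma 1.** *Let $f=\sum_if_i(X)\mathbf 1\{Y\in B_i\}$, where $\{B_i\}$ is a finite Borel partition and the $f_i$ are bounded. Let $v=\max_{\mathcal M}\mathbb Ef$ and $\varepsilon>0$. After a finite refinement of the partition, there are affine functions $a_i$ such that*
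$$
\mathbb E\max_i\{f_i(X)+a_i(L)\}-\sum_i\mathbb E[a_i(M);B_i]\le v+\varepsilon. \tag{6}
$$

*Proof.* For a finite refinement $\mathcal B$, let $\mathcal M_{\mathcal B}$ be the set of couplings with $\mathbb E[L-M;B]=0$ for all $B\in\mathcal B$. These sets are compact, decrease under refinement, and have intersection $\mathcal M$. Hence, for some $\mathcal B=\{B_i\}$, we have $\mathbb Ef<v+\varepsilon$ throughout $\mathcal M_{\mathcal B}$.

Let $q=(q_i(X))_i$ range over measurable maps into the probability simplex. The vectors
$$
\Bigl((\mathbb Eq_i)_i,\ (\mathbb E[Lq_i])_i,\ \sum_i\mathbb E[f_iq_i]\Bigr)
$$
form a convex set $\mathcal K$, which is compact by weak-* compactness of the set of maps $q$.

Suppose the first two blocks equal $m=\bigl((P(Y\in B_i))_i,(\mathbb E[M;B_i])_i\bigr)$. Draw $i$ with probability $q_i(X)$, and then draw $Y$ from its law conditional on $B_i$. This is a coupling in $\mathcal M_{\mathcal B}$, and $\mathbb Ef$ is the last coordinate. So $\mathcal K$ is disjoint from the closed ray $\{m\}\times[v+\varepsilon,\infty)$.

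Take a linear functional that is strictly smaller on $\mathcal K$ than on the ray. Its last coefficient is nonnegative because the ray is unbounded above. It is nonzero because $\mathcal M\ne\emptyset$ gives a point of $\mathcal K$ whose first blocks equal $m$. Normalize it to one, and use the other coefficients as the intercepts and slopes of the $a_i$. Maximizing pointwise over $q$ gives (6). ∎

*Proof of Theorem 6.* By (2), $|r(A)-r(A')|\le P(Y\in A\triangle A')$. Both sides of (5) are therefore 1-Lipschitz in $g\in L^1$, and we may take $g$ simple. Let $v$ be the left side of (5), and let $\Phi_A(\chi)$ be the expression in braces in (2).

*Step 1: validity.* Put $k_{s,t}(x)=(x-s)_+-(x-t)_+$ and
$$
K_A(s,t)=D(t)+\mathbb E[k_{s,t}(L);G]-\mathbb E[k_{s,t}(M);A].
$$
Every zigzag has the form $\chi=\chi_0+\sum_jk_{s_j,t_j}/|t_j-s_j|$, where $\chi_0=\chi(-\infty)\in\{0,1\}$. Thus
$$
\Phi_A(\chi)=\chi_0P(G)+(1-\chi_0)P(Y\in A)+\sum_j\frac{K_A(s_j,t_j)}{|t_j-s_j|}. \tag{7}
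$$
Let $\psi(x)=\sum_j(x-t_j)_+/|t_j-s_j|$. Both $\psi$ and $\psi+\chi$ are convex. Under any $\pi\in\mathcal M$, Jensen's inequality gives
$$
\chi(M)-\mathbb E[\chi(L)\mid Y]\le\mathbb E[\psi(L)\mid Y]-\psi(M).
$$
The right side is nonnegative and has mean $\sum_jD(t_j)/|t_j-s_j|$. Hence
$$
\pi(G,Y\in A)\le\mathbb E[\chi(L);G]+\mathbb E[1-\chi(L);A]\le\Phi_A(\chi). \tag{8}
$$
Integrating over the level sets of $g$ proves "$\le$" in (5).

*Step 2: conjugate potentials.* Apply Lemma 1 with $f_i=g_i\mathbf 1_G$, where $g_i$ is the value of $g$ on $B_i$. Write $a_i(x)=\lambda_ix+\mu_i$ and $I=[\underline\lambda,\overline\lambda]=[\min_i\lambda_i,\max_i\lambda_i]$. Let $\psi_1=\max_i(g_i+a_i)$ and $\psi_0=\max_ia_i$. For $\lambda\in I$, define
$$
S(\lambda)=\sup_{x\in\mathcal S}\{\lambda x-\psi_1(x)\},\qquad T(\lambda)=\sup_{x\in\mathcal T}\{\lambda x-\psi_0(x)\}.
$$
The function $\psi_1$ is affine on each of finitely many closed intervals, and its extreme slopes are $\underline\lambda$ and $\overline\lambda$. On each interval that meets $\mathcal S$, the first supremum is attained at the smallest or largest point of $\mathcal S$ in it, or at any point if the supremand is constant. So $S$ is finite, convex, and piecewise linear, with slopes in $\mathcal S$. The same holds for $T$, with slopes in $\mathcal T$.

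For a convex piecewise linear function $W$ on $I$, put
$$
W^*(x)=\max_{\lambda\in I}\{\lambda x-W(\lambda)\}=\underline\lambda x-W(\underline\lambda)+\int_I(x-W'(\lambda))_+\,d\lambda. \tag{9}
$$
The second equality holds because the maximand is concave in $\lambda$.

By construction, $S^*\le\psi_1$ on $\mathcal S$ and $T^*\le\psi_0$ on $\mathcal T$. The convex function $W_i=\max\{S+g_i,T\}$ satisfies $W_i(\lambda_i)\le-\mu_i$, so $W_i^*\ge a_i$. Therefore (6) implies
$$
v+\varepsilon\ge\mathbb E[S^*(L);G]+\mathbb E[T^*(L);G^c]-\sum_i\mathbb E[W_i^*(M);B_i].
$$

Let $H=T-S$, $h=H(\underline\lambda)$, and $A_c=\{g>c\}$. Then $W_i=T+(g_i-H)_+$. Almost everywhere, $W_i'=S'$ where $g_i>H$ and $W_i'=T'$ elsewhere. Substituting (9) and using $\mathbb EL=\mathbb EM$, we get
$$
v+\varepsilon\ge hP(G)+\mathbb E(g(Y)-h)_++\int_IK_{A_{H(\lambda)}}\bigl(S'(\lambda),T'(\lambda)\bigr)\,d\lambda. \tag{10}
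$$

*Step 3: level sets.* We now apply the coarea formula to $H$. Split $I$ into finitely many pieces on which $(S',T')$ is a constant pair $(s,t)$. If $s=t$, the integrand in (10) is $D(t)\ge0$, and we discard the piece. Otherwise, substitute $c=H(\lambda)$, so that $d\lambda=dc/|t-s|$. Also,
$$
hP(G)+\mathbb E(g(Y)-h)_+=\int_{\mathbb R}\bigl[\mathbf 1\{c<h\}P(G)+\mathbf 1\{c>h\}P(Y\in A_c)-\mathbf 1\{c<0\}P(G)\bigr]dc.
$$

Fix a number $c$ that is not the value of $H$ at an endpoint of a piece. List, from left to right, the pairs $(s_j,t_j)$ of the pieces on which $H$ crosses $c$. Upward crossings have $s_j<t_j$ and downward crossings have $t_j<s_j$. They alternate, and the first is upward exactly when $c>h$.

Because $S$ and $T$ are convex, both $(s_j)$ and $(t_j)$ are nondecreasing. An upward crossing followed by a downward one thus gives
$$
s_j<t_j\le t_{j+1}<s_{j+1},
$$
and the reverse order gives
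$$
t_j<s_j\le s_{j+1}<t_{j+1}.
$$
So the corresponding ramps have disjoint interiors and alternately rise and fall. It follows that
$$
\chi_c=\mathbf 1\{c<h\}+\sum_j\frac{k_{s_j,t_j}}{|t_j-s_j|}
$$
is a zigzag. By (7), inequality (10) yields
$$
v+\varepsilon\ge\int_{\mathbb R}\bigl[\Phi_{A_c}(\chi_c)-\mathbf 1\{c<0\}P(G)\bigr]dc.
$$
For $c<0$, the set $A_c$ is the whole space, so the integrand is nonnegative by (8). For $c>0$, the integrand is at least $r(A_c)$. Letting $\varepsilon\to0$ proves (5). ∎

The remaining proofs use $X=(Y_0,L)$ and $Y=Y_1$.

*Proof of Proposition 1.* Take an admissible distribution and let $e=P(Z=1\mid Y_0,Y_1)$. If $\gamma=0$, then $e=L$, and (1) follows by iterated expectations.

If $\gamma>0$, Assumption 1 says that $q=\{e-(1-\gamma)p(Y_0)\}/\gamma$ lies in $[0,1]$. Given $(Y_0,Y_1)$, draw $Z'$ as Bernoulli with mean $q$, and put $L'=(1-\gamma)p(Y_0)+\gamma Z'$. Since $\mathbb E[q\mid Y_0]=p(Y_0)$, the pair $(Y_0,L')$ has the law of $(Y_0,L)$. Moreover, $\mathbb E[L'\mid Y_1]=\mathbb E[e\mid Y_1]=M$.

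Conversely, take a coupling satisfying (1). Given $(Y_0,L,Y_1)$, draw $Z'$ as Bernoulli with mean $L$. Then $P(Z'=1\mid Y_0)=p(Y_0)$ and $P(Z'=1\mid Y_1)=M$, so both identified distributions are reproduced. Assumption 1 holds because
$$
(1-\gamma)p(Y_0)\le L\le(1-\gamma)p(Y_0)+\gamma.
$$

For the last claim, Strassen's (1965) theorem says that integrable real variables with equal means have a coupling with $\mathbb E[L\mid M]=M$ if and only if $D\ge0$. Condition (1) gives such a coupling. Given such a coupling, draw $Y_1$, then $L$ given $M$, and then $Y_0$ given $L$, to obtain (1). ∎

*Proof of Theorem 2.* For part 1, take $g=\mathbf 1_A$ in (5). Then take $g=\mathbf 1_A+\mathbf 1_B$ to get
$$
r(A\cup B)+r(A\cap B)=\max_{\mathcal M}\bigl[\pi(G,Y_1\in A)+\pi(G,Y_1\in B)\bigr]\le r(A)+r(B).
$$

Necessity in part 2 follows from part 1. For sufficiency, fix a finite Borel partition $\{A_i\}$. The vectors $(\pi(G,Y_1\in A_i))_i$, for $\pi\in\mathcal M$, form a compact convex set, and each has sum $P(G)$. If $(P(G)\nu(A_i))_i$ were outside this set, some $g$ that is constant on the cells would satisfy
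$$
P(G)\int g\,d\nu>\max_{\mathcal M}\mathbb E[g(Y_1)\mathbf 1_G].
$$
Adding a constant, we may take $g\ge0$. But the left side is then at most $\int_0^\infty r(\{g>c\})\,dc$, contradicting (5). So for each finite partition, the couplings that match $\nu$ on it form a nonempty compact set. These sets have the finite intersection property, so one coupling matches $\nu$ on all Borel sets.

For part 3, let $A_1\subset\dots\subset A_m$ and take $g=\sum_i\mathbf 1_{A_i}$. By (5), some coupling satisfies $\sum_i\pi(G,Y_1\in A_i)=\sum_ir(A_i)$. It must then attain each $r(A_i)$. By compactness, the same holds for any nested family of Borel sets. Apply this to the sets $(-\infty,y]$, and separately to the sets $(y,\infty)$. ∎

*Proof of Theorem 1.* By Theorem 2, every admissible cdf of $Y_1$ given $G$ lies between $\underline F$ and $\overline F$, and both are admissible. This bounds the mean. Mixtures of the two extremal couplings give the values in between. ∎

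*Proof of (3).* A common affine change of the scores preserves (1). So we may take $L=2U-1$ and $M=(1-\delta)(2V-1)$. For $w\in(-1,1)$, put
$$
\omega=\sqrt{w^2+2\delta(1-w^2)},\qquad s=\frac{w-\omega}2,\qquad t=\frac{w+\omega}2.
$$
As $w$ increases, $s$ rises from $-1$ to $0$ and $t$ rises from $0$ to $1$, with $s'+t'=1$.

Given $2V-1=w$, let $L=s$ with probability $s'$ and $L=t$ with probability $t'$. This is a two-point coupling of the type in Hobson and Neuberger (2012). It makes $L$ uniform on $[-1,1]$, with conditional mean $ss'+tt'=(1-\delta)w$. It gives $G\cap\{2V-1>w\}$ the probability $-s/2=(\omega-w)/4$.

No admissible coupling gives more. Indeed, $s\le(1-\delta)w\le t$, so the single ramp from $s$ to $t$ has cost
$$
\frac{s^2+(1-t)^2+2(1-w)t-(1-\delta)(1-w^2)}{4(t-s)}=\frac{s^2+(t-w)^2+\delta(1-w^2)}{4\omega}=\frac{\omega-w}4.
$$
Hence the largest value of $\mathbb E[V-U\mid G]$ is
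$$
\int_{-1}^1\frac{\omega-w}4\,dw-\frac14=\frac12\int_0^1\omega\,dw-\frac14=\bar\theta(\delta).\qquad∎
$$

*Proof of Theorem 3.* Let $E=G\cap\{Y_1\le Y_0\}$. If $\chi$ is nondecreasing in $y$, then
$$
\mathbf 1_E\le\chi(Y_0,L)\mathbf 1_G+1-\chi(Y_1,L).
$$
Jensen's inequality for $\psi+\chi(Y_1,\cdot)$, conditional on $Y_1$, gives $\pi(E)\le\Psi(\chi,\psi)$ for every $\pi\in\mathcal M$.

For the converse, choose finitely valued functions $Y^k$ of $Y_1$, with the value $-\infty$ allowed, that increase to $Y_1$. The events $E_k=G\cap\{Y^k\le Y_0\}$ decrease to $E$, and each map $\pi\mapsto\pi(E_k)$ is continuous. By compactness, $\max_{\mathcal M}\pi(E_k)$ decreases to $\max_{\mathcal M}\pi(E)$, and the latter maximum is attained.

Apply Lemma 1 to $\mathbf 1_{E_k}$, and let $y_i$ be the value of $Y^k$ on $B_i$. Set
$$
\psi=\max_ia_i,\qquad \chi(y,x)=\max_i\{\mathbf 1\{y_i\le y\}+a_i(x)\}-\psi(x).
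$$
Then $0\le\chi\le1$, $\chi$ is nondecreasing in $y$, and the convexity requirements hold. The maximum in (6) equals $\chi(Y_0,L)\mathbf 1_G+\psi(L)$. On $\{Y_1\in B_i\}$ we have $y_i\le Y_1$, and so $1-\chi(Y_1,M)-\psi(M)\le-a_i(M)$. Thus
$$
\Psi(\chi,\psi)\le\max_{\mathcal M}\pi(E_k)+\varepsilon.
$$
Letting $\varepsilon\to0$ and $k\to\infty$ gives $\Psi^\uparrow=\max_{\mathcal M}\pi(E)$. For losers, change the signs of both outcomes. ∎

*Proof of Theorem 4.* Define
$$
d(v)=\min\{b,v\}-P(U\le b,V\le v).
$$
This function is nonnegative and 1-Lipschitz. It equals $P(U\le b,V>v)$ for $v>b$, and $P(U>b,V\le v)$ for $v<b$.

Since $P(Z=1\mid U,V)=\ell(U)$ and both ranks are uniform,
$$
R_1(v)-R_0(v)=\mathbb E\bigl[(\ell(U)-\ell(v))(\mathbf 1\{V\le v\}-\mathbf 1\{U\le v\})\bigr].
$$
The integrand is nonnegative because $\ell$ is nondecreasing. It is at least $|\ell(v)-\ell(b)|$ on the event whose probability is $d(v)$. Therefore, using only monotonicity of $\ell$,
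$$
d(v)\,|\ell(v)-\ell(b)|\le R_1(v)-R_0(v). \tag{11}
$$
Integration by parts gives
$$
\mathbb E[Q_1(V)\mathbf 1\{U\le b\}]-\int_0^bQ_1(u)\,du=\int_0^1d(v)\,dQ_1(v). \tag{12}
$$
By (4) and (11), $d(v)\le\min\{1,\eta/|v-b|\}$. So (12) lies between $0$ and $2c_1\eta\log(e/\eta)$. ∎

*Proof of Theorem 5.* We use the inequality of Massart (1990): an empirical cdf based on $n$ independent draws has uniform error at least $x$ with probability at most $2e^{-2nx^2}$. In each arm, apply it to the variable that equals $Y_d$ if $Z=0$ and $3-Y_d$ if $Z=1$. Its two tail functions give $F_{d0}$ and $F_{d1}$.

Hence $\hat\kappa=\max_{d,z}\|\hat F_{dz}-F_{dz}\|_\infty$ is less than $\kappa_n$ with probability at least $1-\alpha$, and $\mathbb E\hat\kappa=O(n^{-1/2})$. Every admissible distribution belongs to $\mathcal P$ and has the same functions $F_{dz}$. This proves part 1.

Next, let $\tilde P\in\mathcal P$ satisfy $\max_{d,z}\|\tilde F_{dz}-F_{dz}\|_\infty\le\kappa$, and mark its features with tildes. Then
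$$
\|\tilde Q_d-Q_d\|_{L^1}\le2\kappa,\qquad\|\tilde R_d-R_d\|_\infty\le3\kappa. \tag{13}
$$
The first inequality holds because $\|\tilde F_d-F_d\|_\infty\le2\kappa$ and the outcomes lie in $[0,1]$. For the second, use $R_d\circ F_d=F_{d1}$, its counterpart for $\tilde P$, and the fact that $R_d$ is 1-Lipschitz. Every distribution used in $C_n$ satisfies (13) with $\kappa=\kappa_n+\hat\kappa$.

For part 2, take a sequence of such distributions with $\kappa\to0$. The convex functions $\tilde R_0$ converge to $R_0$, so their derivatives $\tilde\ell$ converge to $\ell$ almost everywhere and in $L^1$. Along a subsequence, the laws of $(U,V)$ converge weakly. By (13), the limit satisfies $\mathbb E[\ell(U)\mathbf 1\{V\le v\}]=R_1(v)$ for every $v$, so it defines an admissible distribution for $P$. The values $\theta(\tilde P)$ converge to its STE. Thus every limit point of $\theta(\tilde P)$ lies in $\Theta(P)$, which proves part 2.

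For part 3, we have $R_0=R_1$, so $\tilde R_1-\tilde R_0\le6\kappa$. Write $x=|v-b|$. By (4), the second difference $R_0(v)+R_0(b)-2R_0((v+b)/2)$ is at least $c_0x^2/4$. The same second difference of $\tilde R_0$ is at most $\frac x2|\tilde\ell(v)-\tilde\ell(b)|$. By (13),
$$
\frac x2|\tilde\ell(v)-\tilde\ell(b)|\ge\frac{c_0x^2}4-12\kappa.
$$
Put $x_0=\sqrt{96\kappa/c_0}$. For $x\ge x_0$, it follows that $|\tilde\ell(v)-\tilde\ell(b)|\ge c_0x/4$. Then (11) for $\tilde P$ gives $\tilde d(v)\le x_0^2/(4x)$.

If $\kappa$ is small enough that $b\pm x_0\in(0,1)$, the Lipschitz property gives $\tilde d(v)\le5x_0/4$ for $x<x_0$. Hence $\int\tilde d=O(\kappa\log(1/\kappa))$. By (13), and by (12) applied to $Q_1$ with the copula of $\tilde P$,
$$
|\theta(\tilde P)-\theta(P)|\le\frac1b\Bigl(4\kappa+c_1\int_0^1\tilde d(v)\,dv\Bigr)=O(\kappa\log(1/\kappa)).
$$
Now $\kappa=\kappa_n+\hat\kappa\ge\kappa_n$, and the length of $C_n$ never exceeds $2$. So for large $n$, the length is at most a constant times $\kappa\log n$. Taking expectations proves part 3.

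For part 4, use the uniform example with $\tau=0$ and $\beta=1/2$. Let $P_0$ have $\delta=0$ and $V=U$. Let $P_\delta$ be the admissible distribution that attains (3). Both belong to $\mathcal P$, with $\theta(P_0)=0$ and $\theta(P_\delta)=\bar\theta(\delta)$.

Their control observations have the same law. For one treated observation, the chi-squared divergence is at most
$$
\frac{\delta^2\,\mathbb E(V-\frac12)^2/4}{3/16}=\frac{\delta^2}9.
$$
Take $\delta=a/\sqrt n$. The divergence between the full samples is then at most $e^{a^2/9}-1$. For a small constant $a>0$, their total variation distance is at most $(1-2\alpha)/2$.

Under $P_0$, any interval with the required coverage therefore contains both $0$ and $\bar\theta(\delta)$ with probability at least $(1-2\alpha)/2$. By (3), $\bar\theta(a/\sqrt n)$ is of order $n^{-1/2}\log n$. ∎
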